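# A short proof of the tightness of Liouville graph distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Dunlap proved that, for every $\gamma\in(0,2)$, Liouville graph distance normalized by its median crossing distance has subsequential scaling limits, and that these are bi-Hölder with respect to the Euclidean metric. We give a short proof from textbook facts about the Gaussian free field and Gaussian measures. It uses no Russo–Seymour–Welsh estimate, percolation argument, white-noise decomposition or resampling, and no earlier result on Liouville distances.

## 1. Introduction

Fix $\gamma\in(0,2)$ and a closed axis-parallel rectangle $R\subset\mathbb C$. Let $U\supset R$ be the open rectangle whose sides are at distance $2\operatorname{diam}R$ from those of $R$. Let $h$ be the zero-boundary Gaussian free field on $U$, and let
$$\mu=\mu_h=\lim_{\varepsilon\to0}\varepsilon^{\gamma^2/2}e^{\gamma h_\varepsilon(x)}\,dx$$
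be its Liouville measure, where $h_\varepsilon$ is the circle average.

We use the definitions of [DD20]. For distinct $x,y\in R$, the *Liouville graph distance* $d_\delta(x,y)$ is the least number of closed discs covering a path in $R$ from $x$ to $y$. Each disc $B$ must have centre in $R$, radius in $(0,\operatorname{diam}R)$, and $\mu(B^\circ)<\delta$. (Allowing $\mu(B^\circ)\le\delta$ changes nothing below.) Put $d_\delta(x,x)=0$. Let $Q_\delta$ be a median of the $d_\delta$-distance between the left and right sides of $R$.

**Theorem.**

**(a)** *There are constants $\alpha\in(0,1)$, $\delta_0>0$, $C<\infty$ and a tight family of random variables $M_\delta\ge1$ such that, for $0<\delta<\delta_0$, we have $C^{-1}\delta^{-\alpha}\le Q_\delta\le C\delta^{-1}$ and almost surely*
$$M_\delta^{-1}|x-y|^{24}\le \frac{d_\delta(x,y)}{Q_\delta}\le M_\delta\big(|x-y|^\alpha+Q_\delta^{-1}\big)\qquad\text{for all }x,y\in R.\tag{1}$$

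**(b)** *Every sequence $\delta_k\downarrow0$ has a subsequence along which $d_\delta/Q_\delta$ converges in distribution, for the uniform topology on functions on $R\times R$, to a random metric $d$. Almost surely, $d$ and the Euclidean metric are Hölder continuous with respect to each other.*

Part (b) is the main theorem of Ding and Dunlap [DD20, Theorem 1.1]. Part (a) also gives their diameter estimate and their polynomial bounds on $Q_\delta$ as $\delta\to0$.

### Previous proofs

To my knowledge, the only earlier proof of (b) is the 74-page paper [DD20], which builds on [DD19, DF20]. It proves a Russo–Seymour–Welsh (RSW) estimate by conformal maps and obtains upper and lower tails from two percolation arguments. It then bounds the variance of the logarithm of a crossing distance by an Efron–Stein induction on blocks of white noise.

For the related model of Liouville first passage percolation, [DDDF20] follows the same plan. Ding, Gwynne and Zhuang [DGZ] treat that model in all dimensions without RSW or Efron–Stein. They use instead percolation, a distance exponent, a comparison between different regularization scales, and a zero–one law.

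### What is new

The contribution is the proof. We fix a budget of $2^n$ discs and ask for which $\delta$ it suffices. This gives two thresholds. Below $\ell_n$, the budget is unlikely to buy any macroscopic path. Well above $b_n$, it is likely to join two given points. The theorem reduces to $b_n\le C\ell_n$, which follows from three observations.

1. The bound $\ell_{n+1}\ge c\,\ell_n$ needs only the independence of the field in *two* disjoint domains (Lemma 4).
2. We define $b_n$ as a weak $L^q$ norm in the variable $\delta$. When $b_n/\ell_n$ is a record, this definition already supplies the tail bound needed for chaining (Lemma 5).
3. The squared Gaussian gradient of a distance is a multiple of the Green energy of the mass along a geodesic. The Hölder bound from chaining controls this energy deterministically (Lemma 6).

One application of the log-Sobolev inequality and one of the Poincaré inequality then bound every record (Proposition 7).

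Several ideas are borrowed. Allowing heavy discs at a price, tracking the running maximum of a ratio of upper and lower quantities, and chaining all appear in [DD20]. That a spread-out geodesic gives concentration is the principle behind [DD20] and Condition (T) of [DDDF20]. Starting from point-to-point distances and improving a positive-probability lower bound is the strategy of [DGZ]. Differentiating a passage time along its geodesic is classical; for the continuum Liouville metric see [CRC].

## 2. Conventions and standard facts

Translating and dilating $R$ only rescales $\delta$, by (F2) below. So we assume $\bar B(0,2)\subset R$, where $B(x,r)$ denotes the open disc. Let $V\subset U$ be the compact set of points within distance $\operatorname{diam}R$ of $R$. Fix $q\in(1,4/\gamma^2)$ and put
$$\zeta=\Big(2+\frac{\gamma^2}2\Big)q-\frac{\gamma^2q^2}2=2+(q-1)\Big(2-\frac{\gamma^2q}2\Big)>2 .$$
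Constants $c,C\in(0,\infty)$ depend only on $\gamma,q,R$ and may change from line to line.

The covariance of $h$ is $G(x,y)=-\log|x-y|+g(x,y)$, with $g$ smooth on $U\times U$. We use the following facts. For (F1)–(F3) see [Kah85, DS11, RV14, BP]. For (F4) and (F5) see [Gro75, BLM13].

**(F1) Moments.** $\mathbb E\mu(V)^q<\infty$, and almost surely $\mu$ charges every nonempty open subset of $U$.

**(F2) Markov property and scaling.** Let $\phi$ be a similarity of ratio $r$. The zero-boundary field on $\phi(U)$, composed with $\phi$, has the law of $h$, and its Liouville measure pulls back to a copy of $r^{2+\gamma^2/2}\mu$. If $\phi(U)\subset U$, then $h\circ\phi=h^\phi+f^\phi$ on $U$, where $h^\phi$ has the law of $h$ and $f^\phi$ is an independent centred Gaussian harmonic function. Moreover,
$$\mu(\phi(A))=r^{2+\gamma^2/2}\int_Ae^{\gamma f^\phi}\,d\mu_{h^\phi}.$$
If $\phi(U)$ and $\psi(U)$ are disjoint, then $h^\phi$ and $h^\psi$ are independent.

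**(F3) Coordinates.** We have $h=\sum_i\xi_ie_i$, where the $\xi_i$ are independent standard Gaussians and the $e_i$ are suitably normalized Dirichlet eigenfunctions of $U$. Each $e_i$ is bounded and continuous. For finite measures $\sigma$ on $V$,
$$\sum_i\Big(\int e_i\,d\sigma\Big)^2=\iint G\,d\sigma\,d\sigma .$$
Also $\mu_{h+f}=e^{\gamma f}\mu_h$ for all bounded continuous $f$.

**(F4) Poincaré and log-Sobolev inequalities.** Let $F$ be a bounded measurable function of $(\xi_i)$ that is Lipschitz in each $\xi_i$, with a deterministic constant depending on $i$. Write $|\nabla F|^2=\sum_i(\partial_iF)^2$. Then
$$\operatorname{Var}F\le\mathbb E|\nabla F|^2,\qquad \mathbb E\Big[F^2\log\frac{F^2}{\mathbb EF^2}\Big]\le2\,\mathbb E|\nabla F|^2 .$$
(Apply the finite-dimensional inequalities to $\mathbb E[F\mid\xi_1,\dots,\xi_m]$, use Jensen's inequality, and let $m\to\infty$.)

**(F5) Gaussian suprema.** Let $f$ be a continuous centred Gaussian process on $V$ with $\operatorname{Var}f(u)\le s^2$ and $\operatorname{Var}(f(u)-f(v))\le C|u-v|$. By Dudley's bound and Gaussian concentration, $\mathbb Ee^{\lambda\max f}\le e^{C'\lambda+\lambda^2s^2/2}$ for all $\lambda>0$.

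## 3. Chains

A *chain* $\Gamma=(B_1,\dots,B_k)$, $k\ge1$, is a sequence of closed discs in which consecutive discs meet. Radius zero is allowed. It *joins* $A$ to $A'$ if $B_1$ meets $A$ and $B_k$ meets $A'$. Its *cost* is
$$\operatorname{cost}_\delta(\Gamma)=k+\delta^{-1}\mu(O_\Gamma),\qquad O_\Gamma=B_1^\circ\cup\dots\cup B_k^\circ .$$
A disc is *admissible* if its centre is in $R$ and its radius is less than $\operatorname{diam}R$. Define:

- $D_\delta(A,A')$, the infimal cost of a chain of admissible discs joining the nonempty compact sets $A,A'\subset R$;
- $L_\delta=D_\delta(0,1)$;
- $Z_\delta$, the infimal cost of a chain contained in $\bar B(0,2)$ whose union has diameter at least $1$.

These are measurable: the cost is lower semicontinuous in $(\mu,\Gamma)$, and each family of chains is $\sigma$-compact. On points, $D_\delta$ satisfies the triangle inequality. Each of these quantities $F_\delta$ is a nondecreasing function of the measure $\mu/\delta$ restricted to $V$, and
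$$F_\delta\le F_{t\delta}\le F_\delta/t\qquad(0<t\le1).\tag{2}$$

The nearest-point projection $\Pi$ onto $R$ is $1$-Lipschitz and fixes $R$, so it maps each admissible disc into itself. In particular, two admissible discs that meet do so at a point of $R$.

**Lemma 1.** *For $x\ne y$ in $R$, we have $\frac12D_\delta(x,y)\le d_\delta(x,y)\le8D_\delta(x,y)$.*

*Proof.* A cover of a path by closed discs contains a chain joining its endpoints. This gives the first inequality.

For the second, take an admissible chain $\Gamma$ joining $x$ to $y$. After deleting discs we may assume that non-consecutive discs are disjoint, so $\sum_i\mu(B_i^\circ)\le2\mu(O_\Gamma)$. There is a path in $R$ from $x$ to $y$ made of at most two segments for each disc $B$ of $\Gamma$, each running from the centre $z$ of $B$ to a point $w\in B\cap R$.

Cover such a segment greedily. Starting from $s=z$, take the farthest $t\in(s,w]$ for which the open disc with diameter $[s,t]$ has mass at most $\delta/2$. It exists by continuity of $\mu$ along monotone sequences of sets. Then restart from $t$.

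If $t\neq w$, maximality shows that the closed disc with diameter $[s,t]$, with $s$ removed, has mass at least $\delta/2$. These sets are disjoint and lie in $B^\circ$. So we use at most $1+2\mu(B^\circ)/\delta$ discs, all allowed in the definition of $d_\delta$. Summing over the segments gives at most $8\operatorname{cost}_\delta(\Gamma)$. ∎

To *shrink* a disc $B$ about $p\in B$ means to replace it by $p+\lambda(B-p)\subset B$ for some $\lambda\in[0,1]$.

**Lemma 2 (trimming).** *Suppose a chain $\Gamma$ passes through $x$ and is not contained in $B(x,r)$. Then some chain in $\bar B(x,r)$ joins $x$ to $\partial B(x,r)$ and consists of consecutive discs of $\Gamma$, the last of which has been shrunk.*

*Proof.* Walk along $\Gamma$, in a suitable direction, from a disc containing $x$ to the first disc not contained in $B(x,r)$. Shrink that disc about a point it shares with the previous one, or about $x$ if there is none, until it just fits in $\bar B(x,r)$. ∎

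By Lemma 2, and by using a single disc,
$$Z_\delta\le L_\delta\le1+\mu(V)/\delta.\tag{3}$$

### Scaling

Fix $r_0=2^{-j_0}$ with $r_0\operatorname{diam}U<1/10$. A *chart* is a map $\phi(u)=z+au$ with $z\in V$, $a\in\mathbb C$, and ratio $r=|a|\in(0,r_0]$. Note that $\phi(U)\subset U$.

For $F_\delta$ as above, let $F^\phi_\delta$ be the same quantity computed with the measure $\mu(\phi(\cdot))$. Equivalently, it is the infimal cost of the images under $\phi$ of the relevant chains. Let $\hat F_\delta^\phi$ be the same quantity computed with $\mu_{h^\phi}$. It has the law of $F_\delta$.

**Lemma 3.** *For each chart $\phi$ of ratio $r$ there are positive random variables $W_\pm=W_\pm^\phi$, independent of $h^\phi$, such that $\mathbb EW_+^q\le Cr^\zeta$, $\mathbb EW_-^{-1}\le Cr^{-6}$, and*
$$\min(1,W_-)\,\hat F^\phi_\delta\ \le\ \hat F^\phi_{\delta/W_-}\ \le\ F^\phi_\delta\ \le\ \hat F^\phi_{\delta/W_+}.\tag{4}$$

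*Proof.* Let $W_+$ and $W_-$ be the maximum and minimum of $r^{2+\gamma^2/2}e^{\gamma f^\phi}$ on $V$. Then (4) follows from (F2) and (2). The covariance of $f^\phi$ is
$$G(\phi u,\phi v)-G(u,v)=\log(1/r)+g(\phi u,\phi v)-g(u,v).$$
All the sets $\phi(V)$ lie in one compact subset of $U$. So (F5) applies to $\pm f^\phi$ with $s^2=\log(1/r)+C$. It gives $\mathbb EW_+^q\le Cr^\zeta$ and $\mathbb EW_-^{-1}\le Cr^{-2-\gamma^2}$. ∎

We will use Lemma 2 as follows. If $\phi$ has ratio $r$ and $|\phi(0)-x|\le r$, then the trimmed chain costs at least $Z^\phi_\delta$.

## 4. The two thresholds

**Lemma 4.** *There is a constant $p_0\in(0,1/4]$ such that, for $N\ge2$, $\delta>0$ and $0<p\le p_0$,*
$$\mathbb P(Z_\delta<N)\le p\quad\Longrightarrow\quad\mathbb P(Z_{p^2\delta}<2N)\le p^{3/2}.$$

*Proof.* Put $t=p^2$. Suppose $\Gamma$ is a chain as in the definition of $Z$ with $\operatorname{cost}_{t\delta}(\Gamma)<2N$. Its union is connected and has diameter at least $1$, so it contains six points $x_i$ at mutual distances at least $1/5$.

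Trim $\Gamma$ to each of the disjoint discs $\bar B(x_i,r_0)$. The six resulting chains have total cost at most $\operatorname{cost}_{t\delta}(\Gamma)+6<5N$. So two of them cost less than $N$.

Consider the finitely many charts $u\mapsto z+r_0u$ with $z\in r_0\mathbb Z^2\cap\bar B(0,3)$. Each $x_i$ is within $r_0$ of such a $z$. Hence two of these charts, $\phi$ and $\psi$, satisfy
$$Z^\phi_{t\delta}<N,\qquad Z^\psi_{t\delta}<N .$$
The sets $\phi(U)$ and $\psi(U)$ are disjoint, since they have diameter less than $1/10$ and contain different points $x_i$.

By Lemma 3, outside an event of probability $Ct$, all charts of the family have $W_-\ge t$. Then (4) gives $\hat Z^\phi_\delta<N$ and $\hat Z^\psi_\delta<N$. For a fixed pair of charts with disjoint images, these two events are independent. A union bound gives
$$\mathbb P(Z_{t\delta}<2N)\le Ct+Cp^2\le C_0p^2$$
for a constant $C_0\ge2$. Take $p_0=C_0^{-2}$. ∎

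Write $K=p_0^{-2}=2^\kappa$, so that $\kappa\ge4$. For $n\ge1$ define
$$\ell_n=\sup\{\delta>0:\mathbb P(Z_\delta<2^n)\le p_0\},\qquad b_n=\sup_{\delta>0}\ \delta\,\mathbb P(L_\delta\ge2^n)^{1/q}.$$
By monotonicity, $\mathbb P(Z_\delta<2^n)\le p_0$ for every $\delta<\ell_n$. By definition,
$$\mathbb P(L_\delta\ge2^n)\le(b_n/\delta)^q\qquad\text{for every }\delta>0.\tag{5}$$

If $Z_\delta<2$, then some open disc in $B(0,2)$ of diameter at least $1$ has mass less than $\delta$. Every such disc contains one of finitely many fixed small open squares, so $\ell_1>0$ by (F1). Lemma 4, and (3) with Markov's inequality, give
$$\ell_{n+1}\ge\ell_n/K,\qquad 0<\ell_n\le C2^{-n}.\tag{6}$$
Also $0<b_n<\infty$, by (3) and (F1).

Lemma 4 also gives a tail bound:
$$\mathbb P(Z_\delta<\varepsilon2^n)\le C\varepsilon^{1/6}\qquad\text{for }\delta<\ell_n,\ \varepsilon>0.\tag{7}$$
Indeed, put $p_{k+1}=p_k^{3/2}$. Since $p_k^2p_k^4=p_{k+1}^4$, induction gives $\mathbb P(Z_{p_k^4\delta}<2^n)\le p_k$. By (2), $\mathbb P(Z_\delta<p_k^42^n)\le p_k$. For $\varepsilon\le p_0^4$, choose $k$ with $p_k^6<\varepsilon\le p_k^4$. Larger $\varepsilon$ are absorbed in $C$.

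## 5. A Hölder bound and a gradient bound

Put $\alpha=(\zeta-2)/(2\kappa q)$, so that $0<\alpha<1/\kappa$. Throughout this section $\delta>0$ is arbitrary, $N=2^n$ with $n\ge1$, and $b$ is a number such that
$$b_m\le K^{n-m}b\qquad(1\le m\le n).\tag{8}$$
The constants do not depend on $\delta$, $n$ or $b$.

**Lemma 5.** *There is a random variable $H\ge1$ with $\mathbb E\log H\le C(b/\delta)^q$ such that, almost surely,*
$$D_\delta(x,y)\le CH\,(N|x-y|^\alpha+1)\qquad\text{for all }x,y\in R,\tag{9}$$
$$\delta^{-1}\mu(B(z,r)\cap V)\le CHNr^\alpha\qquad\text{whenever }Nr^\alpha\le1.\tag{10}$$

*Proof.* For $j\ge j_0$, put $N_j=N2^{-\alpha j}$. Let $\Lambda_j$ be the set of points of $2^{-j}\mathbb Z^2\cap R$ at distance at least $2^{-j}\operatorname{diam}U$ from $\partial R$. These are increasing rectangular grids, and every point of $R$ is within $C2^{-j}$ of $\Lambda_j$. Call the level $j$ *good* if both of the following hold.

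1. If $N_j\ge2$, then $D_\delta(u,v)<N_j$ for all nearest neighbours $u,v\in\Lambda_j$.
2. Every dyadic square $S$ of side $2^{-j}$ meeting $V$ has $\mu(S)\le\delta N_j^\kappa$.

*Bad levels are unlikely.* For neighbours $u,v$, the chart $\phi(w)=u+(v-u)w$ maps $U$ into $R$. It therefore preserves admissibility, and $D_\delta(u,v)\le L^\phi_\delta$. Suppose $N_j\ge2$ and let $m=\lfloor\log_2N_j\rfloor$. Then $b_m\le K2^{\kappa\alpha j}b$ by (8). Use (4), and apply (5) conditionally on $W_+$:
$$\mathbb P(D_\delta(u,v)\ge N_j)\le(b_m/\delta)^q\,\mathbb EW_+^q\le C(b/\delta)^q\,2^{-(\zeta-\kappa\alpha q)j}.$$

A square $S$ as in condition 2 lies in $\phi(V)$ for some chart of ratio $2^{-j}$. So $\mu(S)\le W_+\,\mu_{h^\phi}(V)$ and $\mathbb E\mu(S)^q\le C2^{-\zeta j}$. Also $N^{-\kappa}=K^{-n}\le b/b_1$ by (8). Markov's inequality therefore gives the same bound for $\mathbb P(\mu(S)>\delta N_j^\kappa)$.

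There are at most $C4^j$ edges and squares, so
$$\mathbb P(j\text{ is not good})\le C(b/\delta)^q\,2^{-(\zeta-2)j/2}.$$
Let $T\ge0$ be the least integer such that all levels $j\ge j_0+T$ are good, and put $H=4^T$. Then
$$\mathbb ET\le\sum_{j\ge j_0}(j+1)\,\mathbb P(j\text{ is not good})\le C(b/\delta)^q.$$

*Proof of (9).* Let $k\ge j_0+T$ and $|x-y|\le2^{-k}$. We claim that $D_\delta(x,y)\le C(N_k+1)$.

Let $J$ be the first level $J\ge k$ with $N_J<4$. By condition 2, discs of radius $2^{-J}$ centred in $R$ have mass at most $C\delta$. So points of $R$ at distance $O(2^{-J})$ are at $D_\delta$-distance $O(1)$. This proves the claim if $J=k$.

If $J>k$, then $N_j\ge2$ for $k\le j\le J$. Let $x_j,y_j$ be points of $\Lambda_j$ nearest to $x,y$, and go through
$$x,\ x_J,\ x_{J-1},\dots,x_k,\ y_k,\dots,y_{J-1},\ y_J,\ y.$$
Apart from the first and last steps, this takes a bounded number of edges of each $\Lambda_j$. Hence $D_\delta(x,y)\le C+C\sum_{j\ge k}N_j$, which proves the claim.

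Thus $D_\delta(x,y)\le C(N|x-y|^\alpha+1)$ whenever $|x-y|\le r_02^{-T}$. For general $x,y$, cut $[x,y]$ into at most $C2^T$ pieces of at most this length.

*Proof of (10).* Here $r\le1$. Cover $B(z,r)\cap V$ by at most $C4^T$ dyadic squares whose side $2^{-j}$ is the largest dyadic number not exceeding $rr_02^{-T}$. This level is good and $N_j\le Nr^\alpha\le1$. So each square has mass at most $\delta N_j^\kappa\le\delta Nr^\alpha$. ∎

**Lemma 6.** *Let $X=D_\delta(A,A')$ for deterministic nonempty compact sets $A,A'\subset R$. Then $\log X$ is $\gamma\|e_i\|_\infty$-Lipschitz in $\xi_i$, and almost surely*
$$|\nabla\log X|^2\le C\big(1+\log H+\log^+(N/X)\big).$$

*Proof.* The Lipschitz property follows from (F3) and (2). By Fubini's theorem, all the partial derivatives exist almost surely. Fix a realization for which they exist and (9) and (10) hold. The rest of the proof is deterministic.

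*The mass of an almost optimal chain is spread out.* Let $\Gamma=(B_1,\dots,B_k)$ be an admissible chain joining $A$ to $A'$ with cost at most $X+1$. Put $\sigma_\Gamma=\delta^{-1}\mu|_{O_\Gamma}$, a measure of total mass at most $X$. We claim that, for every $S=B(z,r)$,
$$\sigma_\Gamma(S)\le CHNr^\alpha.\tag{11}$$
By (10), we may assume that $Nr^\alpha>1$. We may also assume that $\Gamma$ meets $S$.

Let $B_i$ and $B_j$ be the first and last discs meeting $S$. Choose $p\in B_i\cap R$ lying in $B_{i-1}$, or in $A$ if $i=1$. Shrink $B_i$ about $p$ to the smallest disc $B'$ that still meets $\bar S$. This disc is admissible because $R$ is convex, and its interior misses $S$. In the same way, shrink $B_j$ to $B''$ about a point of $R$ that it shares with $B_{j+1}$, or with $A'$ if $j=k$.

Projecting points of $B'\cap\bar S$ and $B''\cap\bar S$ by $\Pi$ gives $w'\in B'\cap R$ and $w''\in B''\cap R$ with $|w'-w''|\le2r$. Now join $A$ to $A'$ by
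$$B_1,\dots,B_{i-1},B',\quad\text{a chain from }w'\text{ to }w'',\quad B'',B_{j+1},\dots,B_k .$$
The two outer parts have at most $k+1$ discs in total, with interiors in $O_\Gamma\setminus S$. Hence
$$X\le\operatorname{cost}_\delta(\Gamma)+1-\sigma_\Gamma(S)+D_\delta(w',w'').$$
So $\sigma_\Gamma(S)\le2+D_\delta(w',w'')$, and (11) follows from (9).

*The squared gradient is an energy.* Take chains with costs tending to $X$, such that $\sigma_\Gamma$ converges weakly on $V$ to a measure $\sigma$. By (11),
$$\sigma(V)\le X,\qquad\sigma(B(z,r))\le\min(X,CHNr^\alpha).$$
Using the same chains for the field $h+te_i$ gives
$$X(h+te_i)\le X(h)+\int(e^{\gamma te_i}-1)\,d\sigma\qquad(t\in\mathbb R).$$
The two sides agree at $t=0$ and are differentiable there, so $\partial_iX=\gamma\int e_i\,d\sigma$. On $V\times V$ we have $G(x,y)\le C+\log^+(1/|x-y|)$. By (F3),
$$\begin{aligned}
|\nabla X|^2=\gamma^2\iint G\,d\sigma\,d\sigma
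&\le CX\Big(X+\int_0^1\min(X,CHNr^\alpha)\,\frac{dr}r\Big)\\
&\le CX^2\big(1+\log^+(HN/X)\big).
\end{aligned}$$
Divide by $X^2$. ∎

## 6. The thresholds are comparable

**Proposition 7.** *We have $b_n\le C\ell_n$ for all $n\ge1$.*

*Proof.* Call $n$ a *record* if $b_m/\ell_m\le b_n/\ell_n$ for all $m\le n$. Each ratio is finite, so it suffices to bound the ratio at records $n$ larger than a fixed constant.

At a record, (6) gives $b_m\le b_n\ell_m/\ell_n\le K^{n-m}b_n$. Thus (8) holds with $b=b_n$. Put $N=2^n$. By the definition of $b_n$, we can choose $\delta$ such that
$$p:=\mathbb P(L_\delta\ge N)\ge\tfrac12(b_n/\delta)^q .$$
Since $p\le1$, we have $\delta\ge b_n/2$. By (5), (8) and Lemma 5,
$$\mathbb P(L_\delta\ge N/2)\le2K^qp,\qquad\mathbb E\log H\le Cp.\tag{12}$$

*Step 1: $p$ is bounded below.* Let $F=\min\{1,\log_2^+(2L_\delta/N)\}$. It vanishes when $L_\delta\le N/2$ and equals $1$ when $L_\delta\ge N$, so $\mathbb EF^2\ge p$. By Lemma 6 and (12),
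$$\mathbb E|\nabla F|^2\le C\,\mathbb E\big[(1+\log H)\mathbf 1_{\{L_\delta\ge N/2\}}\big]\le Cp.$$
Jensen's inequality and the log-Sobolev inequality give
$$p\log\frac1{\mathbb P(F>0)}\le\mathbb EF^2\,\log\frac1{\mathbb P(F>0)}\le\mathbb E\Big[F^2\log\frac{F^2}{\mathbb EF^2}\Big]\le Cp .$$
Hence $\mathbb P(F>0)\ge c$, and so $p\ge c$ by (12).

*Step 2: two small discs are far apart with high probability.* By (12) and Markov's inequality, with probability at least $p/2$ we have both $L_\delta\ge N$ and $H\le C$. For $\rho\in(0,1/2)$, let
$$X_\delta=D_\delta\big(\bar B(0,\rho),\bar B(1,\rho)\big).$$
On that event, (9) gives $X_\delta\ge N-C(N\rho^\alpha+1)$. Fix $\rho$ to be a sufficiently small constant. Then, for $n$ larger than a constant,
$$\mathbb P(X_\delta\ge N/2)\ge c .$$

Let $Y=\big(1+\log^+(N/X_\delta)\big)^{1/2}$, which is bounded because $X_\delta\ge1$. By Lemma 6,
$$|\nabla Y|^2\le\frac{|\nabla\log X_\delta|^2}{4Y^2}\le C(1+\log H).$$
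The Poincaré inequality gives $\operatorname{Var}Y\le C$. Since $\mathbb P(Y\le2)\ge c$, Chebyshev's inequality gives $\mathbb EY\le C$. Therefore
$$\mathbb P(X_\delta<2^{-m}N)\le Cm^{-1/2}\qquad(m\ge1).\tag{13}$$

*Step 3: every long chain joins two small discs.* By compactness there is a finite family $\Phi$ of charts of ratio $r_0$, independent of $n$ and $\delta$, with the following property. Whenever $|x|\le2$ and $|y-x|=r_0$, some $\phi\in\Phi$ satisfies
$$|\phi(0)-x|\le\rho r_0,\qquad|\phi(1)-y|\le\rho r_0 .$$

Take any chain in the definition of $Z_\delta$, and trim it to $\bar B(x,r_0)$ about one of its points $x$. The trimmed chain joins $x$ to such a point $y$. For the corresponding $\phi$, its preimage lies in $\bar B(0,2)\subset R$, so is admissible, and joins $\bar B(0,\rho)$ to $\bar B(1,\rho)$. Thus, by (4),
$$Z_\delta\ge\min_{\phi\in\Phi}X^\phi_\delta\ge\min_{\phi\in\Phi}\ \min(1,W^\phi_-)\,\hat X^\phi_\delta .$$
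Lemma 3 and (13) give
$$\mathbb P(Z_\delta<2^{n-2m})\le C(2^{-m}+m^{-1/2}).$$
Fix a constant $m$ for which the right side is at most $p_0$. If $n>2m$, then $\ell_{n-2m}\ge\delta\ge b_n/2$. By (6), $b_n\le2K^{2m}\ell_n$. ∎

## 7. Proof of the Theorem

**(a)** Let $0<\delta<\delta_0:=\ell_1$. By (6) there is a largest $n$ with $\delta<\ell_n$. Put $N=2^n$. Since $\ell_{n+1}\le\delta<\ell_n$, (6) gives
$$\ell_n\le K\delta,\qquad c\,\delta^{-1/\kappa}\le N\le C\delta^{-1}.\tag{14}$$

*Upper bound.* For $m\le n$, Proposition 7 gives $b_m\le C\ell_m\le CK^{n-m}\delta$. So (8) holds with $b=C\delta$, and (9) holds with $\mathbb E\log H\le C$.

*Lower bound.* For a chart $\phi$ of ratio $r$, Lemma 3 and (7) give
$$\mathbb P(Z^\phi_\delta<\varepsilon r^{24}N)\le C\varepsilon^{1/6}r^4\,\mathbb E\big[\min(1,W_-)^{-1/6}\big]\le C\varepsilon^{1/6}r^3 .$$
For each dyadic $r\le r_0$, choose at most $Cr^{-2}$ charts of ratio $r$ such that every point of $R$ is within $r$ of some $\phi(0)$. Let $\Theta$ be the infimum of $Z_\delta^\phi/(r^{24}N)$ over all these $r$ and $\phi$. A union bound gives $\mathbb P(\Theta<\varepsilon)\le C\varepsilon^{1/6}$.

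Given $x\neq y$, apply Lemma 2 at $x$ with the largest dyadic $r\le\min(r_0,|x-y|)$. This yields $D_\delta(x,y)\ge\Theta r^{24}N$, and $r\ge c|x-y|$.

By Lemma 1, we have shown that
$$c\,\Theta N|x-y|^{24}\le d_\delta(x,y)\le CH(N|x-y|^\alpha+1)\qquad\text{for all }x,y\in R,$$
where $H$ and $1/\Theta$ are tight as $\delta$ varies. In particular, the left–right distance lies in $[cN,CN]$ with probability at least $3/4$. Hence $cN\le Q_\delta\le CN$. Now (1) holds with $M_\delta=C(H+1/\Theta)$, and the bounds on $Q_\delta$ follow from (14) and $\alpha<1/\kappa$.

**(b)** Write $\bar d_\delta=d_\delta/Q_\delta$. By (1) and the triangle inequality,
$$|\bar d_\delta(u)-\bar d_\delta(v)|\le2M_\delta\big(|u-v|^\alpha+Q_\delta^{-1}\big)\qquad(u,v\in R\times R).$$
Define
$$f_\delta(u)=\inf_v\big\{\bar d_\delta(v)+2M_\delta|u-v|^\alpha\big\},$$
where $v$ ranges over a fixed countable dense subset of $R\times R$. Then $f_\delta$ is $\alpha$-Hölder with constant $2M_\delta$, is bounded by $CM_\delta$, and satisfies
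$$\|f_\delta-\bar d_\delta\|_\infty\le2M_\delta/Q_\delta .$$
The right side tends to $0$ in probability, because $Q_\delta\to\infty$.

By the Arzelà–Ascoli and Prokhorov theorems, every sequence $\delta_k\downarrow0$ has a subsequence along which $(f_\delta,M_\delta)$ converges in law in $C(R\times R)\times[1,\infty)$, to some pair $(d,M)$. Along this subsequence, $\bar d_\delta$ converges to $d$ in distribution for the uniform topology.

Each $f_\delta$ satisfies symmetry, the triangle inequality and the bounds (1), up to errors of at most $CM_\delta/Q_\delta$. By Skorokhod's representation theorem, $d$ is almost surely symmetric, satisfies the triangle inequality, and obeys
$$M^{-1}|x-y|^{24}\le d(x,y)\le M|x-y|^\alpha\qquad\text{for all }x,y\in R .$$
So $d$ is a metric, and $d$ and the Euclidean metric are Hölder continuous with respect to each other. ∎

## References

[BLM13] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.

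[BP] N. Berestycki, E. Powell, *Gaussian Free Field and Liouville Quantum Gravity*, Cambridge Studies in Advanced Mathematics 220.

[CRC] *Closed response calculus and joint densities for the Liouville quantum gravity metric*, arXiv:2609.27861.

[DD19] J. Ding, A. Dunlap, Liouville first-passage percolation: subsequential scaling limits at high temperature, *Ann. Probab.* 47 (2019), 690–742.

[DD20] J. Ding, A. Dunlap, Subsequential scaling limits for Liouville graph distance, *Comm. Math. Phys.* 376 (2020), 1499–1572; arXiv:1812.06921.

[DDDF20] J. Ding, J. Dubédat, A. Dunlap, H. Falconet, Tightness of Liouville first passage percolation for $\gamma\in(0,2)$, *Publ. Math. IHÉS* 132 (2020), 353–403.

[DF20] J. Dubédat, H. Falconet, Liouville metric of star-scale invariant fields: tails and Weyl scaling, *Probab. Theory Related Fields* 176 (2020), 293–352.

[DGZ] J. Ding, E. Gwynne, Z. Zhuang, Tightness of exponential metrics for log-correlated Gaussian fields in arbitrary dimension, arXiv:2310.03996.

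[DS11] B. Duplantier, S. Sheffield, Liouville quantum gravity and KPZ, *Invent. Math.* 185 (2011), 333–393.

[Gro75] L. Gross, Logarithmic Sobolev inequalities, *Amer. J. Math.* 97 (1975), 1061–1083.

[Kah85] J.-P. Kahane, Sur le chaos multiplicatif, *Ann. Sci. Math. Québec* 9 (1985), 105–150.

[RV14] R. Rhodes, V. Vargas, Gaussian multiplicative chaos and applications: a review, *Probab. Surv.* 11 (2014), 315–392.
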